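\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pd}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[3D cubic NLS]{Almost sure scattering for the 3D cubic nonlinear Schr\"odinger equation in $H^s$, $s>\frac18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

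\begin{abstract}
We consider the defocusing cubic Schr\"odinger equation on $\R^3$, with data given by the Wiener randomization of a radial function $f\in H^s$ of arbitrary size. We prove that for $s>\frac18$ the solution is almost surely global and scatters, and that its nonlinear part is almost one derivative smoother than the data. The previous range was $s>\frac{17}{40}$, due to Shen, Soffer, and Wu, who asked whether $\frac13$, or even $\frac16$, could be reached.

The proof rests on two estimates. The first is a Morawetz inequality whose weight solves a Monge--Amp\`ere equation. The second is a global bilinear estimate which comes from the local conservation of energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the defocusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\left\{\begin{aligned}
&i\pd_tu+\Delta u=|u|^2u,\\
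&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where $u:\R\times\R^3\to\C$. Smooth solutions conserve the mass and the energy
\[
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\frac12|\nabla u|^2+\frac14|u|^4\,dx.
\]
The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{1/2}$ norm of the data.

We begin with the deterministic theory. Scattering in $H^1$ is due to Ginibre and Velo \cite{GV}. Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} introduced the interaction Morawetz estimate and combined it with the I-method to treat $H^s$ for $s>\frac45$. The whole subcritical range $s>\frac12$ was obtained by Dodson \cite{Dod} for radial data, and recently by Su and Zhao \cite{SZ} for general data. For $s<\frac12$ the problem is ill-posed \cite{CCT}.

Since the work of Bourgain \cite{Bou} and of Burq and Tzvetkov \cite{BT}, it has been understood that random data behave better. For \eqref{nls} with Wiener randomized data, B\'enyi, Oh, and Pocovnicu \cite{BOP} proved local well-posedness and small data scattering for $s>\frac14$. The local theory was improved in \cite{BOP2,SSW}, and Casteras, F\"oldes, and Uraltsev \cite{CFU} extended it to all $s>0$.

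Much less is known for large data and long times, since the energy is infinite. For energy-critical equations, almost sure scattering was proved by Dodson, L\"uhrmann, and Mendelson \cite{DLMw,DLM}, Killip, Murphy, and Visan \cite{KMV}, and Bringmann \cite{Bri}. For \eqref{nls} with randomized radial data, it was proved by Camps \cite{Cam} for $s>\frac37$ and by Shen, Soffer, and Wu \cite{SSW} for $s>\frac{17}{40}$. The latter authors raised the problem of lowering this exponent to $\frac13$, or even to $\frac16$. These are the thresholds of their two local theorems.

\begin{defn}[Wiener randomization]
Fix $\beta\in C_0^\infty(\R^3)$ with $\sum_{k\in\Z^3}\beta(\xi-k)=1$, and let $\square_k$ be the Fourier multiplier with symbol $\beta(\xi-k)$. Let $(\gamma_k)_{k\in\Z^3}$ be independent standard complex Gaussian variables on a probability space $\Omega$. The randomization of $f\in L^2(\R^3)$ is
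\[
f^\omega=\sum_{k\in\Z^3}\gamma_k(\omega)\square_kf.
\]
\end{defn}

\subsection{Almost sure scattering}
Our main result goes past both exponents proposed in \cite{SSW}.

\begin{thm}[Global well-posedness and scattering]\label{thm:main}
Let $\frac18<s\le\frac12$ and let $f\in H^s(\R^3)$ be radial. For almost every $\omega$, the following holds for all $u_1\in H^1(\R^3)$. Equation \eqref{nls} with $u_0=f^\omega+u_1$ has a unique solution $u\in C(\R;L^2)\cap L^2(\R;L^\infty)$. For every $\kappa<1+s$,
\[
u-e^{it\Delta}u_0\in C(\R;H^\kappa),
\]
and there are $u_\pm\in H^\kappa$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_0-e^{it\Delta}u_\pm\|_{H^\kappa}=0.
\]
\end{thm}

\begin{remark}
\begin{enumerate}
\item The case $u_1=0$, $\kappa=1$, $s>\frac{17}{40}$ is the global theorem of \cite{SSW}.
\item Neither $f^\omega$ nor $u$ is radial, and no spatial decay of $f$ is assumed. Randomness and symmetry enter only through the linear estimates of Section~\ref{sec:linear}.
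\item We do not claim that $\frac18$ is optimal. Our argument does not cover $0<s\le\frac18$, nor general non-radial $f$.
\end{enumerate}
\end{remark}

\subsection{A transport Morawetz estimate}
The proof uses a perturbed form of the following a priori bound.

\begin{thm}\label{thm:mor}
Every $H^1$ solution of \eqref{nls} satisfies
\begin{equation}\label{mor}
\int_\R\int_{\R^3}|u|^{14/3}\,dx\,dt\lesssim\|u_0\|_{L^2}^{5/3}\|\nabla u\|_{L_t^\infty L_x^2}.
\end{equation}
\end{thm}

For unit mass, the interaction Morawetz estimate gives the same bound for $\iint|u|^4$. So \eqref{mor} gains the factor $|u|^{2/3}$ where the solution is large.

The model for \eqref{mor} is Serre's estimate for the space-time integral of $(\text{density})^{1/d}\times\text{pressure}$ in gas dynamics \cite{Ser}, which he proved by optimal transport. His theorem requires a nonnegative stress tensor, and the stress tensor of NLS has a dispersive part of indefinite sign. We use instead the transport potential of the density at each fixed time. For this weight the dispersive part contributes with a good sign.

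\subsection{Sketch of the proof of Theorem \ref{thm:main}}\

$\bullet$ \textbf{High-low decomposition.}
As in \cite{SSW}, we write $u=v+w$, where $v$ is the free evolution of the high frequencies of $f^\omega$. We then propagate a bound $E(w)\lesssim N^2$, with $N$ large. After a correction of the energy, as in \cite{OP,KMV}, the frequency $K$ part of $v$ changes the energy by about
\begin{equation}\label{heur}
\iint|w|^2|\nabla w||\nabla v_K|\lesssim K^{\frac12-s+}\,\big\|\jb x^{-1/4}|w|^2\nabla w\big\|_{L_t^2L_x^1}.
\end{equation}

$\bullet$ \textbf{Frequencies below $N^{2+}$.}
The interaction Morawetz estimate bounds the last norm by $N^{3/2}$. The transport Morawetz estimate improves this to $N^{5/4}$. When $s>\frac18$, this makes \eqref{heur} smaller than $N^2$ for all $K\le N^{2+}$.

The equation for $w$ does not conserve mass, while the transport argument needs an exact continuity equation. We restore it by adding free wave packets which carry the mass that $w$ gains or loses.

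$\bullet$ \textbf{Frequencies above $N^{2+}$.}
A wave $\psi$ of frequency $K\gg N^2$ travels faster than the energy of $w$, so it meets each part of that energy only once. This leads to
\[
\|u\psi\|_{L^2_{t,x}}\lesssim NK^{-\frac12+}\|\psi\|_{L_t^\infty L_x^2}
\]
on arbitrarily long intervals. The proof is a bilinear virial argument in the style of Planchon and Vega \cite{PV}, with one mass density replaced by the energy density. Energy flux was used against random waves by Bringmann \cite{Bri} for the wave equation.

The error terms are removed by a recursion in frequency. Su and Zhao \cite{SZ} also control a truncated energy through a product estimate and a frequency recursion, in the deterministic subcritical problem.

\subsection{Organization of the paper}
Section~\ref{sec:pre} collects notation and known results. Section~\ref{sec:linear} contains the probabilistic estimates. The transport Morawetz estimate is proved in Section~\ref{sec:mor} and the bilinear estimate in Section~\ref{sec:bil}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}.

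\section{Preliminary}\label{sec:pre}

\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $\jb x=(1+|x|^2)^{1/2}$. The letters $H,K,L$ denote dyadic numbers $\ge1$, and we put
\[
K'=2^{-10}K.
\]
Let $\chi$ be a smooth real radial function, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le K}$ have symbol $\chi(\xi/K)$. Set $P_{>K}=1-P_{\le K}$, $P_1=P_{\le1}$, and $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$. We write $g_K=P_Kg$, $g_{\le K}=P_{\le K}g$, and so on. The operators $P_{\le K}$ and $K^{-1}\nabla P_{\le K}$ are bounded, uniformly in $K$, on Lebesgue spaces weighted by a fixed power of $\jb x$.

Throughout, $I$ is a compact interval. A function on $I\times\R^3$ is called \emph{smooth} if it belongs to $C^1(I;H^k)$ for all $k$. Data in $\bigcap_kH^k$ give global smooth solutions of \eqref{nls}, and the flow is continuous on $H^1$; see \cite{Caz}.

\subsection{Conservation laws and Morawetz estimates}
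For a function $g$ put
\[
\rho[g]=|g|^2,\qquad p[g]=\im(\bar g\nabla g),\qquad S[g]=\re(\nabla\bar g\otimes\nabla g).
\]
Let $g$ be a smooth solution of
\begin{equation}\label{forced}
i\pd_tg+\Delta g=\lambda|g|^2g+G,\qquad\lambda\in\{0,1\}.
\end{equation}
Then
\begin{align}
\pd_t\rho+2\nabla\cdot p&=2\im(\bar gG),\label{mass}\\
\pd_tp+\nabla\cdot\Big(2S-\frac12\nabla^2\rho+\frac\lambda2|g|^4\Id\Big)&=2\re(\bar G\nabla g)-\nabla\re(\bar gG).\label{mom}
\end{align}

\begin{lem}\label{lem:classical}
Let $g$ be a smooth solution of \eqref{forced} on $I$. Put $m=\|g\|_{L_t^\infty L_x^2}$ and $n=\|\nabla g\|_{L_t^\infty L_x^2}$. Then
\begin{align}
\|g\|_{L^4_{t,x}}^4&\lesssim m^3n+mn\|gG\|_{L^1_{t,x}}+m^2\big(\|G\nabla g\|_{L^1_{t,x}}+\|g\nabla G\|_{L^1_{t,x}}\big),\label{IM1}\\
\|g\|_{L^4_{t,x}}^4&\lesssim m^2n\big(m+\|G\|_{L_t^1L_x^2}\big),\label{IM2}\\
\|\jb x^{-1}\nabla g\|_{L^2_{t,x}}^2&\lesssim n\big(m+\|G\|_{L_t^1L_x^2}\big).\label{LM}
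\end{align}
\end{lem}

\begin{proof}
The quantity $\iint\frac{x-y}{|x-y|}\cdot p(x)\rho(y)\,dx\,dy$ is $O(m^3n)$. By \cite{CKSTT}, its time derivative is at least $c\|g(t)\|_{L^4}^4$ plus the contributions of the right sides of \eqref{mass} and \eqref{mom}; see also \cite[Section 5]{SSW}. Estimating these directly gives \eqref{IM1}. To get \eqref{IM2}, integrate the last term of \eqref{mom} by parts and use Hardy's inequality.

For \eqref{LM}, let $a_R=(R^2+|x|^2)^{1/2}$. Then $\nabla^2a_R\ge R^2a_R^{-3}\Id$, $\Delta a_R\lesssim|x|^{-1}$, and $\Delta^2a_R\le0$. Differentiating $\int\nabla a_R\cdot p$ and using Hardy's inequality, we bound $R^{-1}\iint_{|x|\le R}|\nabla g|^2$ by the right side of \eqref{LM}. Multiply by $R^{-1}$ and sum over dyadic $R\ge1$.
\end{proof}

\subsection{Useful lemmas}

\begin{lem}[Strichartz and local smoothing estimates, \cite{KT,CS}]\label{lem:lin}
We have
\begin{gather*}
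\|g\|_{L_t^2L_x^6}\lesssim\|g(0)\|_{L^2}+\|(i\pd_t+\Delta)g\|_{L_t^2L_x^{6/5}},\\
\sup_{R>0}R^{-1/2}\|e^{it\Delta}f\|_{L^2(\R\times\{|x|\le R\})}\lesssim\|f\|_{\dot H^{-1/2}}.
\end{gather*}
\end{lem}

\begin{lem}[Periodic Monge--Amp\`ere equation, \cite{Li,CL}]\label{lem:MA}
Let $\rho$ be a positive $C^\infty$ function on a flat torus, with mean $\bar\rho$. There is a unique $C^\infty$ function $\theta$ of mean zero such that $\Id+\nabla^2\theta>0$ and $\det(\Id+\nabla^2\theta)=\rho/\bar\rho$.
\end{lem}

The linearization of this equation is an elliptic operator in divergence form, hence invertible between H\"older spaces of functions of mean zero. By the implicit function theorem, if $\rho\in C^1(I;C^\infty)$ then $\theta\in C^1(I;C^\infty)$.

Finally, we use the Gaussian moment bound
\begin{equation}\label{khin}
\Big\|\sum_kc_k\gamma_k\Big\|_{L^r(\Omega)}\lesssim_r\|c_k\|_{\ell^2},\qquad2\le r<\infty.
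\end{equation}

\section{Almost sure Strichartz estimates}\label{sec:linear}

For $\sigma>0$ define, with space-time norms over $\R\times\R^3$,
\[
\|a\|_{Y^\sigma}=\|a\|_{H^\sigma}+\sum_{K\ge2}\Big(K^{\frac12+\sigma}\big\|\jb x^{\frac14}e^{it\Delta}a_K\big\|_{L_t^2L_x^\infty}+\big\|\jb x^{\frac78}e^{it\Delta}a_K\big\|_{L^\infty_{t,x}}\Big).
\]
The next lemma is a weighted form of estimates in \cite{DLM,SSW}. As there, we combine local smoothing with the decay of the square function of a radial function.

\begin{lem}\label{lem:random}
Let $0<\sigma<s$ and let $f\in H^s$ be radial. Then $\mathbb E\|f^\omega\|_{Y^\sigma}\lesssim\|f\|_{H^s}$.
\end{lem}

\begin{proof}
The bound for the $H^\sigma$ norm follows from \eqref{khin}. Fix $K\ge2$, and put $g=e^{it\Delta}f_K$ and $\mathcal S=(\sum_k|\square_kg|^2)^{1/2}$.

For fixed $(t,x)$, the numbers $|\square_kg(t,x)|$ are, up to a constant, the moduli of the Fourier coefficients of the periodization of $y\mapsto\check\beta(x-y)g(t,y)$. Parseval's identity gives
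\[
\mathcal S(t,x)^2\lesssim\int\jb{x-y}^{-10}|g(t,y)|^2\,dy.
\]
Since $g$ is radial, we may average the right side over the sphere of radius $|x|$. This yields
\[
\mathcal S(t,x)^2\lesssim\jb x^{-2}\int\jb{|x|-|y|}^{-4}|g(t,y)|^2\,dy.
\]
Thus $\mathcal S\lesssim R^{-1}m_R(t)$ for $\jb x\sim R$, where $m_R(t)=\|\jb{y/R}^{-2}g(t)\|_{L^2}$. By Lemma~\ref{lem:lin},
\[
\|m_R\|_{L^2_t}\lesssim R^{\frac12}K^{-\frac12}\|f_K\|_{L^2},\qquad\|m_R\|_{L_t^\infty}\le\|f_K\|_{L^2}.
\]
Let $r>32$. Summing over dyadic $R\ge1$,
\[
K^{\frac12}\|\jb x^{\frac14}\mathcal S\|_{L_t^2L_x^r}+\|\jb x^{\frac78}\mathcal S\|_{L^r_{t,x}}\lesssim\sum_R\big(R^{-\frac14+\frac3r}+R^{-\frac18+\frac4r}\big)\|f_K\|_{L^2}\lesssim\|f_K\|_{L^2}.
\]
By \eqref{khin} and Minkowski's inequality, the same bound holds in $L^r(\Omega)$ with $e^{it\Delta}P_Kf^\omega$ in place of $\mathcal S$.

This function has spatial frequency $O(K)$ and temporal frequency $O(K^2)$. By Bernstein's inequality, replacing the exponent $r$ by $\infty$ in the two weighted norms costs at most $K^{5/r}$. Choose $r$ with $5/r<s-\sigma$ and sum over $K$.
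\end{proof}

\section{The transport Morawetz estimate}\label{sec:mor}

Given a positive function $\rho$, a vector field $p$, and a symmetric matrix field $S$, set
\[
\Pi=S-\frac{p\otimes p}{\rho}-\frac{\nabla\rho\otimes\nabla\rho}{4\rho}.
\]
We call $(\rho,p,S)$ a \emph{mixture} if it equals $\int(\rho[g_\alpha],p[g_\alpha],S[g_\alpha])\,d\mu(\alpha)$ for a family of functions $g_\alpha$ and a positive measure $\mu$. Since $\bar g\nabla g=\frac12\nabla\rho[g]+ip[g]$, a mixture satisfies
\begin{equation}\label{minPi}
\zeta\cdot\Pi(x)\zeta=\min_{c\in\C}\int|\zeta\cdot\nabla g_\alpha(x)-cg_\alpha(x)|^2\,d\mu(\alpha),\qquad\zeta\in\R^3.
\end{equation}
Hence $\Pi\ge0$, and $\Pi$ does not decrease when functions are added to the mixture.

\subsection{The periodic estimate}

\begin{lem}\label{lem:torus}
On the torus $\R^3/R\Z^3$, let $\rho,p\in C^1(I;C^\infty)$ and $S,q,\mathbf F\in C(I;C^\infty)$. Suppose that $\rho>0$, $q\ge0$, $\Pi\ge0$, and
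\begin{equation}\label{system}
\pd_t\rho+2\nabla\cdot p=0,\qquad\pd_tp+\nabla\cdot\Big(2S-\frac12\nabla^2\rho+\frac q2\Id\Big)=\mathbf F.
\end{equation}
Let $M=\int\rho\,dx$. Then, with an absolute constant,
\[
\iint\big(\rho\det(\Pi+q\Id)\big)^{\frac13}\lesssim M^{\frac13}\Big(\|p\|_{L_t^\infty L_x^1}+\|\mathbf F\|_{L^1_{t,x}}+R^{-1}\|\tr S+q\|_{L^1_{t,x}}\Big).
\]
\end{lem}

\begin{proof}
The mean $\bar\rho=M/R^3$ is constant in time. Let $\theta(t)$ be given by Lemma~\ref{lem:MA}. Put $A=\Id+\nabla^2\theta$ and $(A^{kl})=A^{-1}$. The cofactor matrix of a Hessian is divergence free, so
\begin{equation}\label{cof}
\pd_k(\rho A^{kl})=0.
\end{equation}
Along each line parallel to the $j$th axis, $\pd_j\theta$ has mean zero and derivative at least $-1$. Hence $|\nabla\theta|\lesssim R$.

We have the identity
\[
2S-\frac12\nabla^2\rho=2\frac{p\otimes p}\rho-\frac12\rho\nabla^2\log\rho+2\Pi.
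\]
Since $\nabla^2\theta=A-\Id$, equation \eqref{system} gives
\begin{subequations}
\begin{align}
\frac d{dt}\int\nabla\theta\cdot p={}&\int\nabla\pd_t\theta\cdot p+2\int\frac{p\cdot Ap}\rho\label{Ta}\\
&-\frac12\int\rho A_{ij}\pd_i\pd_j\log\rho\label{Tb}\\
&+\int\tr\Big(A\big(2\Pi+\tfrac q2\Id\big)\Big)\label{Tc}\\
&-\int\Big(2\tr S+\frac32q\Big)+\int\nabla\theta\cdot\mathbf F.\notag
\end{align}
\end{subequations}

\textbf{Estimate on \eqref{Ta}.} Differentiate $\det A=\rho/\bar\rho$ in time. By \eqref{cof} and \eqref{system},
\[
\nabla\cdot\big(\rho A^{-1}\nabla\pd_t\theta+2p\big)=0.
\]
Put $W=\rho A^{-1}\nabla\pd_t\theta+2p$. Then $\int W\cdot\nabla\pd_t\theta=0$, and therefore
\[
0\le\int\frac{W\cdot AW}\rho=2\int\frac{W\cdot Ap}\rho=2\times\eqref{Ta}.
\]

\textbf{Estimate on \eqref{Tb}.} We differentiate the Monge--Amp\`ere equation twice in space, as in its regularity theory (see, for instance, \cite{Kol}):
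\[
\pd_i\pd_j\log\rho=A^{kl}\pd_k\pd_lA_{ij}-B_{ij},\qquad B_{ij}=\tr\big(A^{-1}\pd_iA\,A^{-1}\pd_jA\big).
\]
The matrix $B$ is the Gram matrix of the symmetric matrices $A^{-1/2}\pd_iA\,A^{-1/2}$, so $B\ge0$. Integrating by parts and using \eqref{cof},
\[
2\times\eqref{Tb}=\int\rho A^{kl}\pd_kA_{ij}\pd_lA_{ij}+\int\rho\tr(AB)\ge0.
\]

\textbf{Estimate on \eqref{Tc}.} For nonnegative symmetric $3\times3$ matrices, $\tr(AQ)\ge3(\det A\det Q)^{1/3}$. Hence
\[
\eqref{Tc}\gtrsim RM^{-\frac13}\int\big(\rho\det(\Pi+q\Id)\big)^{\frac13}.
\]
The lemma follows by integrating in time.
\end{proof}

\subsection{The forced equation}
Let $\phi=ce^{-\jb x}$ with $\int\phi=1$, and let $\phi_\ell=\ell^{-3}\phi(\cdot/\ell)$ for $\ell>0$. For nonzero $g\in H^1$, the triple
\[
(\rho_\ell,p_\ell,S_\ell)=\phi_\ell*(\rho[g],p[g],S[g])
\]
is a mixture of translates of $g$. Let $\Pi_\ell$ be the associated matrix, let $q_\ell=\phi_\ell*|g|^4$, and put
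\[
D_\ell(g)=\int_{\R^3}\big(\rho_\ell\det(\Pi_\ell+q_\ell\Id)\big)^{\frac13}\,dx,\qquad D_\ell(0)=0.
\]

\begin{prop}\label{prop:mor}
Let $g$ be a smooth solution of \eqref{forced} on $I$ with $\lambda=1$. Let $m,n$ be as in Lemma~\ref{lem:classical}, and let $\varepsilon=\|G\|_{L_t^1L_x^2}$. Then, for every $\ell>0$,
\[
\int_ID_\ell(g(t))\,dt\lesssim(m^2+m\varepsilon)^{\frac13}\big(mn+\varepsilon n+\ell^{-1}m\varepsilon\big).
\]
\end{prop}

\begin{proof}
Let $\nu=2\im(\bar gG)=\nu_+-\nu_-$ be the mass source, split into positive and negative parts. Then $\|\nu\|_{L^1_{t,x}}\le2m\varepsilon$. For $\tau\in I$ and $y\in\R^3$, consider the free waves
\[
g_{\tau,y}(t,x)=\big(e^{i(t-\tau)\Delta}\sqrt{\phi_\ell}\,\big)(x-y).
\]
At time $t$, let $(\tilde\rho,\tilde p,\tilde S)$ be their mixture with respect to the measure
\[
\big(\nu_+(\tau,y)\mathbf 1_{\tau>t}+\nu_-(\tau,y)\mathbf 1_{\tau<t}\big)\,d\tau\,dy.
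\]
Each wave satisfies \eqref{mass} and \eqref{mom} with $\lambda=0$ and $G=0$. At time $t=\tau$ its density is $\phi_\ell(x-y)$ and its momentum density is zero. Therefore
\[
\pd_t\tilde\rho+2\nabla\cdot\tilde p=-\phi_\ell*\nu,\qquad\pd_t\tilde p+\nabla\cdot\Big(2\tilde S-\frac12\nabla^2\tilde\rho\Big)=0.
\]
It follows that $(\rho,p,S)=(\rho_\ell+\tilde\rho,p_\ell+\tilde p,S_\ell+\tilde S)$ solves \eqref{system} on $\R^3$, with
\[
q=q_\ell,\qquad\mathbf F=2\phi_\ell*\re(\bar G\nabla g)-\nabla\phi_\ell*\re(\bar gG).
\]
Since $\|g_{\tau,y}\|_{L^2}=1$ and $\|\nabla g_{\tau,y}\|_{L^2}\lesssim\ell^{-1}$,
\[
\int\rho\lesssim m^2+m\varepsilon,\qquad\|p\|_{L_t^\infty L_x^1}+\|\mathbf F\|_{L^1_{t,x}}\lesssim mn+\varepsilon n+\ell^{-1}m\varepsilon.
\]

As $\sqrt\phi$ is a Schwartz function, all these fields lie in $C^1(I;W^{k,1})$ for every $k$, except that $\mathbf F$ is only continuous in time. Sum their translates over $R\Z^3$, and add the constant function $R^{-2}$ to the mixture. The resulting periodic fields satisfy the hypotheses of Lemma~\ref{lem:torus}. Their mass is $\int\rho+R^{-1}$, and the other $L^1$ norms have not increased.

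By \eqref{minPi}, the integrand in Lemma~\ref{lem:torus} is at least $(\rho_\ell\det(\Pi_\ell+q_\ell\Id))^{1/3}$ on $[-R/2,R/2]^3$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mor}]
By Jensen's inequality $q_\ell\ge\rho_\ell^2$, so $D_\ell\ge\int\rho_\ell^{7/3}$. For smooth solutions, apply Proposition~\ref{prop:mor} with $G=0$ and let $\ell\to0$. The general case follows by approximation and Fatou's lemma.
\end{proof}

\subsection{Control of the potential energy}
When $G\ne0$ we cannot let $\ell\to0$. Concentration below the scale $\ell$ is then detected by $\Pi_\ell$.

\begin{lem}\label{lem:pot}
For $g\in H^1$ and $\ell>0$,
\[
\|g\|_{L^4}^4\lesssim\|g\|_{L^2}^{\frac12}D_\ell(g)^{\frac34}+\Big(\ell\|g\|_{L^4}^{\frac43}+\ell^{\frac23}\Big)D_\ell(g).
\]
\end{lem}

\begin{proof}
Assume $g\ne0$, and put $Q=\ell^3\phi_\ell^2*|g|^4$. Then
\[
\int Q\sim\|g\|_{L^4}^4,\qquad Q\lesssim q_\ell\lesssim\ell^{-3}\|g\|_{L^4}^4.
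\]
Fix $x$. Let $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ be the eigenvalues of $\Pi_\ell(x)$, with orthonormal eigenvectors $\zeta_j$. Put $\mu=\ell^{-2}\rho_\ell(x)$, and let $d$ be the integrand of $D_\ell(g)$ at $x$, so that $d^3=\rho_\ell\prod_j(\lambda_j+q_\ell)$.

Almost everywhere, $|\zeta\cdot\nabla g-cg|\ge\big|\zeta\cdot\nabla|g|-(\re c)|g|\big|$. Using \eqref{minPi} and $|\nabla\phi_\ell|\le\ell^{-1}\phi_\ell$, we get
\[
\phi_\ell*(\zeta_j\cdot\nabla|g|)^2(x)\le\lambda_j+\frac{|\nabla\rho_\ell|^2}{4\rho_\ell}\le\lambda_j+\mu.
\]
So the function $g^x=\phi_\ell(x-\cdot)^{1/2}|g|$ satisfies
\[
\|g^x\|_{L^2}^2=\rho_\ell,\qquad\|\zeta_j\cdot\nabla g^x\|_{L^2}^2\lesssim\lambda_j+\mu,\qquad\|g^x\|_{L^4}^4=\ell^{-3}Q.
\]
The Gagliardo--Nirenberg inequality, after a volume preserving dilation of the three axes, gives $\|g^x\|_{L^4}^4\lesssim\|g^x\|_{L^2}\prod_j\|\zeta_j\cdot\nabla g^x\|_{L^2}$. Hence
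\[
Q^2\lesssim\ell^6\rho_\ell\prod_j(\lambda_j+\mu).
\]
Recall that $q_\ell\ge\rho_\ell^2$. There are three cases.
\begin{itemize}
\item If $\lambda_1\le\mu$, then $Q\lesssim\rho_\ell^2\le\rho_\ell^{1/4}d^{3/4}$, because $d\ge\rho_\ell^{7/3}$.
\item If $\mu\le q_\ell$, then $Q^2\lesssim\ell^6d^3$, and so $Q^3\lesssim\ell^3\|g\|_{L^4}^4d^3$.
\item If $q_\ell\le\mu\le\lambda_1$, then $Q^2\lesssim\ell^6(\mu/q_\ell)^2d^3\le\ell^2q_\ell^{-1}d^3$, and so $Q^3\lesssim\ell^2d^3$.
\end{itemize}
Integrate in $x$, using H\"older's inequality in the first case.
\end{proof}

\section{A bilinear estimate}\label{sec:bil}

An \emph{$H$-weight} is a bounded real measurable function $\Phi(t,x)$ whose spatial Fourier transform is supported in $|\xi|\le H'$ for each $t$. By Bernstein's inequality, $\|\nabla\Phi\|_{L^\infty}\lesssim H\|\Phi\|_{L^\infty}$. For $e\ge0$ and smooth $\psi$, put
\begin{gather*}
[\Phi,e]=\sup_{z\in\R^3}\int_I\int|\nabla\Phi(t,x+z)|\,e(t,x)\,dx\,dt,\\
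\G(\psi)=\sup_{z\in\R^3}\big\|\psi(t,x+z)\,(i\pd_t+\Delta)\psi(t,x)\big\|_{L^1_{t,x}}.
\end{gather*}
We say that $\psi$ \emph{has frequency $K$} if $\hat\psi$ is supported in $K/2\le|\xi|\le2K$. On such functions $\nabla$ acts as convolution with a kernel of $L^1$ norm $O(K)$. So \eqref{IM1} gives
\begin{equation}\label{L4K}
\|\psi\|_{L^4_{t,x}}^4\lesssim K\|\psi\|_{L_t^\infty L_x^2}^2\big(\|\psi\|_{L_t^\infty L_x^2}^2+\G(\psi)\big).
\end{equation}

In the next lemma, \eqref{flux} says that the density $e$ moves with speed $O(H)$, up to sources of total size $E_1$.

\begin{lem}\label{lem:bil}
Let $e\in C^1(I;L^1)$ be nonnegative, with $\|e\|_{L_t^\infty L_x^1}\le E_0$. Suppose that for every $H$-weight $\Phi$,
\begin{equation}\label{flux}
\Big|\int_I\int\Phi\,\pd_te\Big|\le C_1H[\Phi,e]+E_1\|\Phi\|_{L^\infty}.
\end{equation}
Suppose also that, for some $L\le2H$ and every unit vector $\zeta$,
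\begin{equation}\label{trace}
|g(t,x)|^2\lesssim\int L\jb{L\zeta\cdot(x-y)}^{-2}e(t,y)\,dy.
\end{equation}
There is a dyadic $C_2=C_2(C_1)$ such that, if $\psi$ is smooth and has frequency $K\ge C_2H$, then
\[
\sup_z\|g(t,x+z)\psi(t,x)\|_{L^2_{t,x}}^2\lesssim K^{-1}\Big((E_0+E_1)\|\psi\|_{L_t^\infty L_x^2}^2+E_0\G(\psi)\Big).
\]
\end{lem}

\begin{proof}
Let $\eta>0$ be a small absolute constant. By a partition of unity in frequency, $\psi$ is a sum of $O_\eta(1)$ pieces, each the convolution of $\psi$ with a kernel bounded in $L^1$. Such convolutions increase $\G$ by at most a constant factor. So we may assume that $\hat\psi$ is supported in a ball $|\xi-\xi_0|\le\eta K$, with $|\xi_0|\ge K/2$.

Let $\zeta=\xi_0/|\xi_0|$. The operator $-i\nabla-\xi_0$ acts on $\psi$ by convolution with a kernel of $L^1$ norm $O(\eta K)$. Hence, for some probability measure $\mu$,
\begin{equation}\label{garding}
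2\zeta\cdot p[\psi]\ge K|\psi|^2-C\eta K\big(|\psi|^2+\mu*|\psi|^2\big).
\end{equation}

Fix a Schwartz function $k_0\ge0$ on $\R$ with integral one and Fourier support in $[-1,1]$. Let $k(r)=H'k_0(H'r)$ and $\Theta(r)=\int_{-\infty}^rk$. For $r\in\R$ define
\[
J(r)=\int_I\iint k\big(\zeta\cdot(y-x)+r\big)|\psi(t,x)|^2e(t,y)\,dx\,dy\,dt,
\]
and let $J=\sup_rJ(r)$, which is finite. The function
\[
\Phi(t,y)=\int\Theta\big(\zeta\cdot(y-x)+r\big)|\psi(t,x)|^2\,dx
\]
is an $H$-weight, with $0\le\Phi\le\|\psi\|_{L_t^\infty L_x^2}^2$ and $[\Phi,e]=J$. By \eqref{mass},
\[
\pd_t\Phi(t,y)=-2\int k\big(\zeta\cdot(y-x)+r\big)\,\zeta\cdot p[\psi]\,dx+O\big(\|\psi\,(i\pd_t+\Delta)\psi\|_{L^1_x}\big).
\]
Integrate $\frac d{dt}\int\Phi e$ over $I$. By \eqref{flux} and \eqref{garding},
\[
KJ(r)\le(C\eta K+C_1H)J+(E_0+E_1)\|\psi\|_{L_t^\infty L_x^2}^2+CE_0\G(\psi).
\]
Take the supremum in $r$. If $\eta$ is small and $C_2$ is large, the first term on the right can be absorbed.

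Finally, since $L\le2H$, we have $L\jb{L\,\cdot}^{-2}\lesssim(L\jb{L\,\cdot}^{-2})*k$. So \eqref{trace} implies $\|g(t,x+z)\psi\|_{L^2_{t,x}}^2\lesssim J$.
\end{proof}

\section{Global well-posedness and scattering}\label{sec:global}

\subsection{Reduction to a deterministic statement}

\begin{prop}\label{prop:det}
Let $\frac18<\sigma<\frac12$, and let $u_0=a+u_1$ with $a\in Y^\sigma$ and $u_1\in H^1$. Then the conclusions of Theorem~\ref{thm:main} hold for all $\kappa<1+\sigma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a sequence $\sigma_j\uparrow s$ in $(\frac18,s)$. By Lemma~\ref{lem:random}, almost surely $f^\omega\in Y^{\sigma_j}$ for all $j$. Apply Proposition~\ref{prop:det} with $a=f^\omega$.
\end{proof}

From now on, constants may depend on $\sigma$, $\|a\|_{Y^\sigma}$, and $\|u_1\|_{H^1}$. The letter $c$ denotes a positive constant depending only on $\sigma$. Since $\sigma>\frac18$, we can fix $0<\delta<\frac1{10}$ with
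\begin{equation}\label{delta}
(2+\delta)\Big(\frac12-\sigma\Big)\le\frac34-\delta.
\end{equation}
Let $N$ be large, and choose dyadic numbers
\[
N_0\sim N^{8/7},\qquad H_*\sim N^{2+\delta}.
\]

For dyadic $\Lambda\ge4N_0$, let $u$ be the global smooth solution with data $P_{\le\Lambda}u_0$. Put
\[
v=\sum_{N_0<K\le\Lambda}e^{it\Delta}a_K,\qquad w=u-v,\qquad F=|u|^2u,
\]
so that $i\pd_tw+\Delta w=F$. All estimates below are uniform in $\Lambda$. The definition of $Y^\sigma$ and the conservation of mass give
\begin{gather}
\|v\|_{L_t^\infty L_x^2}+\|w\|_{L_t^\infty L_x^2}\lesssim1,\qquad|v|+|v_{\le K}|\lesssim\jb x^{-\frac78},\qquad\|v\|_{L_t^2L_x^\infty}\lesssim N^{-\frac57},\label{v1}\\
\|v_{>K}\|_{L_t^2L_x^\infty}\lesssim K^{-\frac12-\sigma},\qquad\|\jb x^{\frac14}\nabla v_{\le K}\|_{L_t^2L_x^\infty}\lesssim K^{\frac12-\sigma}.\label{v2}
\end{gather}
In particular $\|v\|_{L^4_{t,x}}\lesssim1$. Moreover $w(0)=a_{\le N_0}+P_{\le\Lambda}u_1$, and $a_{\le N_0}$ is bounded in $L^2\cap L^\infty$. Hence
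\begin{equation}\label{w0}
\|w(0)\|_{H^1}\lesssim N_0^{1-\sigma}\lesssim N^{1-c},\qquad\|w(0)\|_{L^4}\lesssim1.
\end{equation}

In Sections~\ref{ss:st}--\ref{ss:energy} we work on $I=[0,T]$ under the bootstrap hypothesis
\begin{equation}\label{boot}
\sup_{t\in I}\big(\|\nabla w(t)\|_{L^2}^2+\|w(t)\|_{L^4}^4\big)\le N^2.
\end{equation}
The constants there do not depend on $N$ or $T$.

\subsection{Global space-time estimates}\label{ss:st}

\begin{lem}\label{lem:st}
We have
\[
\|w\|_{L^4_{t,x}}^4\lesssim N,\qquad\int_I\|\jb x^{-\frac14}\nabla w\|_{L^2}^2\|w\|_{L^4}^4\,dt\lesssim N^{\frac52}.
\]
\end{lem}

\begin{proof}
The function $w$ solves \eqref{forced} with $\lambda=1$ and $G=|u|^2u-|w|^2w$. By \eqref{v1},
\[
\|G\|_{L_t^1L_x^2}\lesssim N^{-\frac57}\big(1+\|w\|_{L^4_{t,x}}^2\big).
\]
So \eqref{IM2} gives $\|w\|_{L^4_{t,x}}^4\lesssim N$, and then $\|G\|_{L_t^1L_x^2}\lesssim N^{-3/14}$. By H\"older's inequality and \eqref{LM},
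\[
\int_I\|\jb x^{-\frac14}\nabla w\|_{L^2}^8\,dt\le N^6\|\jb x^{-1}\nabla w\|_{L^2_{t,x}}^2\lesssim N^7.
\]

Take $\ell=N^{-7/6}$ and $D(t)=D_\ell(w(t))$. Since $\frac76-\frac3{14}<1$, Proposition~\ref{prop:mor} gives $\int_ID\lesssim N$. By Lemma~\ref{lem:pot} and \eqref{boot},
\[
\|w(t)\|_{L^4}^4\lesssim D(t)^{\frac34}+N^{-\frac12}D(t).
\]
The integral in the statement is therefore $\lesssim N^{7/4}N^{3/4}+N^2N^{-1/2}N\sim N^{5/2}$.
\end{proof}

\subsection{The local energy}
For a function $\psi$ on $I\times\R^3$ define
\[
\B(\psi)=\sup_z\big\|(|v|+|w|)(t,x+z)\,\psi(t,x)\big\|_{L^2_{t,x}}.
\]
We use the following consequence of Minkowski's inequality without further comment. Let $\tilde\psi$ be a spatial convolution of $\psi$, and $\tilde u$ a spatial convolution of $u$, $v$, or $w$, with measures of bounded mass. Then $\|\tilde u\tilde\psi\|_{L^2_{t,x}}+\B(\tilde\psi)\lesssim\B(\psi)$.

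For $K,H\ge N^2$ put
\[
Z_K=\B(w_{>K'}),\qquad X(H)=\sup_{K\ge H}\big(K^2Z_K^2+K^{\frac32-\sigma}Z_K\big).
\]
Since $w$ is smooth, $X(H)$ is finite. By \eqref{v1}, \eqref{v2}, and Lemma~\ref{lem:st},
\begin{equation}\label{Bv}
\B(v_{>K'})\lesssim K^{-\frac12-\sigma},\qquad Z_K\lesssim N^{\frac12}.
\end{equation}
We have $P_KF=P_K(|u|^2u-|u_{\le K'}|^2u_{\le K'})$, and the function in parentheses is $O\big(|u_{>K'}|(|u|+|u_{\le K'}|)^2\big)$. Hence, for every $\psi$,
\begin{align}
\sup_z\|\psi(t,x+z)P_KF\|_{L^1_{t,x}}&\lesssim\B(\psi)\big(Z_K+K^{-\frac12-\sigma}\big),\label{F1}\\
\|P_KF\|_{L_t^2L_x^{6/5}}&\lesssim\|u\|_{L_t^\infty L_x^3}\big(Z_K+K^{-\frac12-\sigma}\big).\label{F2}
\end{align}
Since $w_K=P_Kw_{>K'}$, \eqref{boot} and \eqref{F1} imply
\begin{equation}\label{wK}
K^2\|w_K\|_{L_t^\infty L_x^2}^2\lesssim N^2,\qquad K^2\G(w_K)\lesssim X(H)\qquad(K\ge H).
\end{equation}

Now let $N^2\le H\le H_*$. Put $h=w_{\le H}$, $b=v_{\le H}$, and
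\[
e_H=|\nabla h|^2+|h|^2+\frac12|h|^4+2\re(|h|^2h\bar b)+C_0\jb x^{-\frac72}.
\]
By \eqref{v1}, $|b|^4\lesssim\jb x^{-7/2}$. So we can fix $C_0$ such that
\begin{equation}\label{ecomp}
e_H\sim|\nabla h|^2+|h|^2+|h|^4+\jb x^{-\frac72}.
\end{equation}
In particular $\int e_H\,dx\lesssim N^2$.

\begin{lem}\label{lem:local}
For $N^2\le H\le H_*$ and every $H$-weight $\Phi$,
\[
\Big|\int_I\int\Phi\,\pd_te_H\Big|\lesssim H[\Phi,e_H]+\big(X(H)+N^{2-\delta}\big)\|\Phi\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
Assume $\|\Phi\|_{L^\infty}=1$. Write $i\pd_th+\Delta h=\cN+\cR_1+\cR_2$, where
\begin{gather*}
\cN=|h|^2h+2|h|^2b+h^2\bar b,\qquad\cR_1=2|b|^2h+b^2\bar h+|b|^2b,\\
\cR_2=P_{\le H}(|u|^2u)-|u_{\le H}|^2u_{\le H}.
\end{gather*}
Put $\Psi=\Phi\cN-\nabla\cdot(\Phi\nabla h)$. By the chain rule,
\[
\int\Phi\,\pd_te_H=2\re\int\bar\Psi\,\pd_th+2\re\int\Phi|h|^2h\,\pd_t\bar b+\int\Phi\,\pd_t|h|^2.
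\]
Inserting the equations for $h$ and $b$, we obtain
\begin{subequations}
\begin{align}
\iint\Phi\,\pd_te_H={}&2\im\iint\nabla\Phi\cdot\nabla\bar h\,(\Delta h-\cN)+\iint\Phi\,\pd_t|h|^2\label{Ea}\\
&+2\im\iint\Phi|h|^2h\,\Delta\bar b\label{Eb}\\
&+2\im\iint\bar\Psi\cR_1\label{Ec}\\
&+2\im\iint\bar\Psi\cR_2.\label{Ed}
\end{align}
\end{subequations}
By Bernstein's inequality, $\|h\|_{L^\infty}+\|b\|_{L^\infty}\lesssim H^{1/2}N\le H$.

\textbf{Estimate on \eqref{Ea}.} We have $|\nabla h||\cN|\lesssim He_H$ and $|p[h]|\lesssim e_H$. Also $|\Delta h|^2\lesssim H^2\mu*|\nabla h|^2$ for some probability measure $\mu$. So all terms containing $\nabla\Phi$ are $O(H[\Phi,e_H])$. By \eqref{mass}, what remains is at most $2\|hP_{\le H}F\|_{L^1_{t,x}}$, which is $O(N)$ by Lemma~\ref{lem:st}.

\textbf{Estimate on \eqref{Eb}.} This is the main term. Integrate by parts once. If the derivative falls on $\Phi$, we use $|h|^3|\nabla b|\lesssim He_H$. Otherwise, by \eqref{v2}, Lemma~\ref{lem:st}, and \eqref{delta},
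\begin{align*}
\iint|h|^2|\nabla h||\nabla b|&\lesssim\|\jb x^{\frac14}\nabla b\|_{L_t^2L_x^\infty}\Big(\int_I\|\jb x^{-\frac14}\nabla w\|_{L^2}^2\|w\|_{L^4}^4\,dt\Big)^{\frac12}\\
&\lesssim H_*^{\frac12-\sigma}N^{\frac54}\lesssim N^{2-\delta}.
\end{align*}

\textbf{Estimate on \eqref{Ec}.} After an integration by parts, this is at most a constant times
\begin{align*}
\iint|\cN||\cR_1|+|\nabla h||\nabla\cR_1|&\lesssim N^2\|b\|_{L_t^2L_x^\infty}^2+N\|\nabla b\|_{L_t^2L_x^\infty}\|b\|_{L_t^2L_x^\infty}\\
&\lesssim N^{2-\frac{10}7}+N^{\frac74-\frac57}\lesssim N^{2-\delta}.
\end{align*}

\textbf{Estimate on \eqref{Ed}.} Write $g^\flat=g_{\le H'}$ and $g^\sharp=g_{>H'}$. Expand the trilinear expression $\cR_2$ using $u=u^\flat+u^\sharp$. The term with three factors $u^\flat$ vanishes. So $\cR_2=\cR'+\cR''$, where $\cR'$ collects the terms with exactly one factor $u^\sharp$ and $\cR''$ those with at least two.

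The symbol of $\cR'$ vanishes unless the frequency of $u^\sharp$ exceeds $H-4H'$. Hence $\cR'$ has Fourier support in $|\xi|\ge H/2$. Let $\Psi^\flat$ be defined like $\Psi$, with $w^\flat,v^\flat$ in place of $h,b$. It has Fourier support in $|\xi|\le7H'$. Therefore
\[
\iint\bar\Psi\cR_2=\iint\overline{(\Psi-\Psi^\flat)}\cR'+\iint\bar\Psi\cR''.
\]
Note that $h-w^\flat=P_{\le H}w^\sharp$ and $b-v^\flat=P_{\le H}v^\sharp$. So the right side is a sum of sextic and quartic terms, each with two \emph{high} factors, that is, convolutions of $w^\sharp$ or $v^\sharp$. The operator $P_{\le H}$ in $\cR_2$ only introduces an average over translations.

In a sextic term, three factors come from $\Psi$, and at most one of them is among the two high factors. We put two others of these three in $L^\infty_{t,x}$. We group the remaining four factors into two pairs, each containing one high factor. By \eqref{Bv}, the result is
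\[
\lesssim HN^2\big(Z_H+H^{-\frac12-\sigma}\big)^2\lesssim X(H)+N^2H^{-2\sigma}.
\]

In a quartic term, the two derivatives cost $H^2$. If one of the two high factors comes from $w^\sharp$, the same pairing gives $H^2Z_H(Z_H+H^{-1/2-\sigma})\le X(H)$. Otherwise both come from $v^\sharp$ and lie in $\cR''$. Then the term is
\[
\lesssim\|\nabla\cdot(\Phi\nabla h)\|_{L_t^\infty L_x^2}\|v^\sharp\|_{L_t^2L_x^\infty}^2\|u\|_{L_t^\infty L_x^2}\lesssim NH^{-2\sigma}.
\]
Since $H^{-2\sigma}\le N^{-1/2}$, the lemma follows.
\end{proof}

\subsection{High frequency estimates}

\begin{lem}\label{lem:B}
There is a dyadic constant $C_2$ with the following property. If $N^2\le H\le H_*$, and $\psi$ is smooth and has frequency $K\ge C_2H$, then
\[
\B(\psi)^2\lesssim\frac{(\log K)^2}K\Big(\big(N^2+X(H)\big)\|\psi\|_{L_t^\infty L_x^2}^2+N^2\G(\psi)\Big).
\]
\end{lem}

\begin{proof}
With $h=w_{\le H}$, decompose
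\[
w=\sum_{L\le2H}P_Lh+\sum_{H<L\le K/C_2}w_L+w_{>K/C_2}.
\]
Together with $v$, this gives $O(\log K)$ pieces. It suffices to prove the bound, without the logarithm, for the product of $\psi$ with a translate of each piece.

For $v$ and $P_Lh$, apply Lemma~\ref{lem:bil} with $e=e_H$. Here $E_0\lesssim N^2$, and $E_1\lesssim N^2+X(H)$ by Lemma~\ref{lem:local}. Condition \eqref{trace} follows from \eqref{ecomp}, since
\begin{gather*}
|P_Lh(x)|^2\lesssim\int L\jb{L(x-y)}^{-2}\big(|\nabla h|^2+|h|^2\big)(y)\,dy,\\
|v(x)|^2\lesssim\jb{\zeta\cdot x}^{-\frac32}\lesssim\int\jb{\zeta\cdot(x-y)}^{-2}\jb y^{-\frac72}\,dy.
\end{gather*}

For $w_L$, apply Lemma~\ref{lem:bil} with $e=L^2|w_L|^2$ and with $L$ in place of $H$. Both $|w_L|^2$ and $L^{-2}|\nabla w_L|^2$ are bounded by a constant times $L^3\jb{L\,\cdot}^{-10}*|w_L|^2$. This gives \eqref{trace}. Together with \eqref{mass} and \eqref{wK}, it also gives \eqref{flux}, with $E_0\lesssim N^2$ and $E_1\lesssim X(H)$. These two applications of Lemma~\ref{lem:bil} determine $C_2$.

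For the last piece, \eqref{L4K} and \eqref{wK} give $\|w_L\|_{L^4_{t,x}}^4\lesssim L^{-3}N^2(N^2+X(H))$ for $L\ge H$. Put $m=\|\psi\|_{L_t^\infty L_x^2}$. Summing over $L>K/C_2$ and using \eqref{L4K} for $\psi$,
\[
\|w_{>K/C_2}\|_{L^4_{t,x}}^2\|\psi\|_{L^4_{t,x}}^2\lesssim K^{-1}\Big(\big(N^2+X(H)\big)m^2\Big)^{\frac12}\Big(N^2\big(m^2+\G(\psi)\big)\Big)^{\frac12}.
\]
This has the required size by Young's inequality.
\end{proof}

The right side of Lemma~\ref{lem:B} is linear in $X(H)$ and $\G(\psi)$. This allows us to iterate from a large initial bound.

\begin{lem}\label{lem:high}
If $N$ is large, then $X(H_*)\lesssim N^{2-\delta/4}$. Moreover, for all $K\ge H_*$,
\begin{gather}
Z_K\lesssim N^2K^{-\frac32}\log K,\label{Zfinal}\\
\big\|P_K\big(w(t)-e^{it\Delta}w(0)\big)\big\|_{L_t^\infty L_x^2}\lesssim\frac{N(\log K)^2}K\Big(\frac{N^2}K+K^{-\sigma}\Big).\label{smooth}
\end{gather}
\end{lem}

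\begin{proof}
Let $C_3=2^{10}C_2$ and $N^{2+\delta/2}\le H\le H_*$. For $K\ge C_3H$, apply Lemma~\ref{lem:B} to $\psi=w_L$ for each $L>K'$. Using \eqref{wK} and summing,
\begin{equation}\label{Zrec}
Z_K\lesssim NK^{-\frac32}(\log K)\big(N^2+X(H)\big)^{\frac12}.
\end{equation}
Consequently
\[
K^2Z_K^2+K^{\frac32-\sigma}Z_K\lesssim(\log K)^2\Big(\frac{N^2}K+K^{-\sigma}\Big)\big(N^2+X(H)\big).
\]
For large $N$, this gives
\begin{equation}\label{rec}
X(C_3H)\le N^{-\delta/4}\big(N^2+X(H)\big).
\end{equation}

By \eqref{Bv}, $X(H)\le X(C_3H)+CH^2N$. Since $X(H)$ is finite, \eqref{rec} then implies $X(H)\lesssim H^2N\lesssim N^6$. Now start from $H\sim N^{2+\delta/2}$ and iterate \eqref{rec} $\lceil20/\delta\rceil$ times. For large $N$ we obtain a dyadic number $H_1$ with
\[
N^{2+\delta/2}\le H_1\le H_*/C_3,\qquad X(H_1)\lesssim N^{2-\delta/4}.
\]
As $X$ is nonincreasing, the first claim follows. Estimate \eqref{Zfinal} is \eqref{Zrec} with $H=H_1$.

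If $\psi$ is a free wave of frequency $K\ge H_*$ and unit mass, then Lemma~\ref{lem:B} with $H=H_1$ gives $\B(\psi)\lesssim NK^{-1/2}\log K$. So \eqref{smooth} follows from Duhamel's formula, duality, \eqref{F1}, and \eqref{Zfinal}.
\end{proof}

\subsection{Energy bound}\label{ss:energy}

\begin{prop}\label{prop:energy}
If $N$ is large enough, then \eqref{boot} holds for all $T$ and $\Lambda$.
\end{prop}

\begin{proof}
By \eqref{w0} and continuity, it suffices to show that \eqref{boot} implies the same bound with $N^2/2$ in place of $N^2$. Let $t\in I$. Apply Lemma~\ref{lem:local} with $H=H_*$ and $\Phi=\mathbf 1_{[0,t]}$, which is constant in space. By \eqref{ecomp}, \eqref{w0}, and Lemma~\ref{lem:high},
\[
\|\nabla w_{\le H_*}(t)\|_{L^2}^2+\|w_{\le H_*}(t)\|_{L^4}^4\lesssim\int e_{H_*}(0)\,dx+N^{2-\delta/4}\lesssim N^{2-c}.
\]
Summing \eqref{smooth} over $K>H_*$ and using \eqref{w0}, we get $\|\nabla w_{>H_*}(t)\|_{L^2}\lesssim N^{1-c}$. Finally, by the Gagliardo--Nirenberg inequality,
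\[
\|w_{>H_*}(t)\|_{L^4}^4\lesssim H_*^{-1}\|\nabla w(t)\|_{L^2}^4\lesssim N^{2-\delta}.
\]
Thus the left side of \eqref{boot} is $O(N^{2-c})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}
Fix $N$ as in Proposition~\ref{prop:energy}. Constants may now depend on $N$. All the estimates above hold on $[0,\infty)$, and by time reversal on $\R$. We denote the smooth solution with data $P_{\le\Lambda}u_0$ by $u^\Lambda$.

We first bound $u^\Lambda$ in $L_t^2L_x^\infty$. By \eqref{v1}, \eqref{boot}, and Lemma~\ref{lem:st}, $u^\Lambda$ is bounded in $L_t^\infty L_x^3\cap L^4_{t,x}$. Hence $\|F\|_{L_t^2L_x^{6/5}}\lesssim1$. Together with \eqref{F2} and \eqref{Zfinal}, this gives $\|P_KF\|_{L_t^2L_x^{6/5}}\lesssim K^{-1/2-\sigma}$ for all $K$. By the Bernstein and Strichartz inequalities,
\[
\|w\|_{L_t^2L_x^\infty}\lesssim\sum_KK^{\frac12}\big(\|w_K(0)\|_{L^2}+K^{-\frac12-\sigma}\big)\lesssim1.
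\]
With \eqref{v1}, we conclude that $\|u^\Lambda\|_{L_t^2L_x^\infty}\lesssim1$.

Next, any two solutions $u,\tilde u\in C_tL_x^2\cap L_t^2L_x^\infty$ satisfy, by Gronwall's inequality,
\[
\|u-\tilde u\|_{L_t^\infty L_x^2}\le\|u(0)-\tilde u(0)\|_{L^2}\exp\Big(C\|u\|_{L_t^2L_x^\infty}^2+C\|\tilde u\|_{L_t^2L_x^\infty}^2\Big).
\]
This proves uniqueness. It also shows that $u^\Lambda$ converges in $L^\infty(\R;L^2)$ to some $u\in C(\R;L^2)$, which lies in $L_t^2L_x^\infty$ by Fatou's lemma. The nonlinearities converge in $L^1(\R;L^2)$, so $u$ solves \eqref{nls}.

Finally, consider
\[
U(t)=e^{-it\Delta}u(t)-u_0=-i\int_0^te^{-i\tau\Delta}(|u|^2u)\,d\tau.
\]
Since $|u|^2u\in L^1(\R;L^2)$, the function $U$ is continuous in $L^2$ and has limits $u_\pm$ in $L^2$ as $t\to\pm\infty$. Letting $\Lambda\to\infty$ in \eqref{smooth}, we see that $U$ is bounded in $H^\kappa$ for every $\kappa<1+\sigma$. By interpolation, the continuity and the convergence hold in each of these spaces. This completes the proof. \qed

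\end{document}
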